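# Proximity Search for Weakly Stable Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

When the preference lists of a stable marriage instance contain ties, a matching is *weakly stable* if no two agents strictly prefer each other to their partners. This paper shows that the weakly stable matchings of any instance with ties and incomplete lists can be listed with polynomial delay. This answers an open question in the theory of matching under preferences, for which, to our knowledge, not even an output-polynomial algorithm was known.

The algorithm adapts *proximity search*, introduced by Conte, Grossi, Marino, Uno and Versari for maximal subgraphs. It traverses a sparse graph on the solutions, whose edges are selected by a canonical order and whose connectivity is certified by a measure that is never computed. Two changes are needed. First, we bound the in-degree of this graph instead of its out-degree. Second, generating the out-neighbors of a solution is a path problem with forbidden pairs. We solve it by showing that every minimal violation comes from a shorter path leading to an out-neighbor, so its cost has already been paid. The algorithm is deterministic, and its space is proportional to the number of solutions, up to a polynomial factor.

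## 1 Introduction

In a stable marriage instance, men and women rank the agents of the other side that they find acceptable, and we look for a matching that no pair wants to leave. If the rankings may contain ties, the usual requirement is *weak stability*: no mutually acceptable man and woman strictly prefer each other to their current situation, where being single is worse than having any acceptable partner.

One weakly stable matching is easy to find: break the ties and run the Gale–Shapley algorithm [8]. However, different tie-breakings can give matchings of different sizes, and finding a largest one is NP-hard [14]. It is therefore natural to ask for all of them.

Their number $\mathcal N$ can be exponential, so the running time should be measured against it. A listing algorithm is *output-polynomial* if its total time is polynomial in the input size and $\mathcal N$. It has *polynomial delay* if the time before the first output, between two outputs, and after the last one is polynomial in the input size alone.

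Polynomial delay is classical in the two extreme cases. Without ties, the solutions are the stable matchings [9]. If every list is a single tie, they are the maximal matchings of a bipartite graph [18]. Whether the general case admits efficient listing is an open problem (see Manlove [13, Chapter 3]). We settle it.

**Theorem 1.** *The weakly stable matchings of a stable marriage instance with ties and incomplete lists, on $n$ agents, can be listed without duplication by a deterministic algorithm with $O(n^{15})$ delay and $\mathcal N\cdot n^{O(1)}$ space.*

Ties may have any length and may occur on both sides. We have not tried to optimize the exponent. By stopping the algorithm early, or by scanning its output, we also obtain the following.

**Corollary 2.** *Given $K$, one can find $K$ distinct weakly stable matchings, or report that there are fewer, in $O(n^{15}K)$ time. A weakly stable matching of maximum size can be found in $O(n^{15}\mathcal N)$ time.*

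### 1.1 Related Work

For strict preferences, the stable matchings form a distributive lattice described by *rotations* [11], which Gusfield [9] used to list them in $O(n^2+n\mathcal N)$ time. With ties, Irving [10] studied weak, strong and super-stability. The last two notions retain a lattice structure, and strongly stable matchings can be listed efficiently [12]. Weakly stable matchings have no such structure in general.

The closest earlier result that we know of is due to Scott [17]: given one weakly stable matching, one can find a second, or report that there is none, in polynomial time. Corollary 2 extends this from $K=2$ to every $K$. Recent work of Miyazaki and Tamaki [15] finds a largest weakly stable matching in single-exponential time, a bound that does not depend on $\mathcal N$.

Two obvious approaches to listing fail. Trying all tie-breakings can produce the same matching exponentially many times. Binary partition would have to decide whether a given pair lies in some weakly stable matching, which is NP-complete [14].

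Another approach is to traverse a *solution graph*, whose nodes are the solutions [3, 16]. Proximity search [5, 6] applies when the natural solution graph has exponential degree. It keeps polynomially many edges per solution, chosen by means of a canonical order (*canonical reconstruction*), and uses a proximity measure to prove that every solution is still reached. We take this plan from [5], which does not consider stable matchings.

We also use three standard tools: the proposal chains that underlie rotations [9, 11], the string-matching automaton of Aho and Corasick [2], and buffering to turn an incremental time bound into a delay bound [4]. For listing the walks of a given automaton, see [1]. The new parts are the solution graph of Sections 4 and 5, and the way in which Section 6 builds an automaton from its own earlier output.

### 1.2 Overview

Section 2 fixes the notation. Section 3 states the form of proximity search that we need. Section 4 defines canonical steps, which lead from any solution toward a fixed root. Section 5 describes the reversals of these steps as walks in an auxiliary digraph, and bounds the in-degree of the resulting solution graph. Section 6 lists these walks and completes the proof of Theorem 1.

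## 2 Preliminaries

Appendix A turns any instance with $n$ agents into one with $n$ men, $n$ women and complete lists, preserving the solutions bijectively. We work with such an instance $I$ from now on. The model of computation is the unit-cost RAM.

Each agent $z$ gives a rank $r_z(t)\in\{1,\dots,n\}$ to each agent $t$ of the other side. Smaller is better, and equal ranks are ties. All matchings are perfect, and $A(z)$ is the partner of $z$ in the matching $A$. We call $r_z(A(z))$ the *$A$-rank* of $z$.

We say that $t$ is a **candidate of $z$ in $A$** if $r_t(z)<r_t(A(t))$, that is, if $t$ strictly prefers $z$ to its partner. A pair *blocks* $A$ if each of its agents is a candidate of the other. A *solution* is a matching without blocking pairs, and $\mathcal S(I)$ is the set of solutions.

**Canonical order.** Each agent $z$ orders the other side by rank, breaking ties by a fixed numbering. We denote this strict order by $\prec_z$, with better agents first. Thus $r_z(t)<r_z(t')$ implies $t\prec_z t'$, and $t\preceq_z t'$ implies $r_z(t)\le r_z(t')$.

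**Restoring the ties.** Number the agents $z_1,\dots,z_{2n}$. In the instance $I_k$, the agents $z_1,\dots,z_k$ keep their ranks, and every other agent $z$ uses the positions in $\prec_z$ as ranks. All these instances have the same canonical orders. A pair that blocks a matching in $I_k$ also blocks it in $I_{k-1}$, so
$$\mathcal S(I_0)\subseteq \mathcal S(I_1)\subseteq\dots\subseteq\mathcal S(I_{2n})=\mathcal S(I).$$

The instance $I_0$ has no ties. By the theorem of Gale and Shapley [8], it has a solution $Z$, computable in $O(n^2)$ time, that gives every woman a partner at least as good as in any other solution of $I_0$. We call $Z$ the *root*.

## 3 Proximity search with bounded in-degree

In [5], every solution has polynomially many out-neighbors. For the running time it is enough that this holds on average, and a bound on in-degrees guarantees that.

**Definition 3.** A listing problem is *$(p,q,d)$-searchable* if there are a root solution $Z$, a list $\operatorname{neighbors}(B)$ of solutions for each solution $B$, and a function $\delta$ from the solutions to a totally ordered set, such that:

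1. $Z$ can be computed in $O(p)$ time.
2. At any moment of the computation of $\operatorname{neighbors}(B)$, including its end, the time spent is $O(p+qK)$, where $K$ is the number of entries produced so far.
3. Each solution occurs at most $d$ times in all the lists together, counting repetitions.
4. Each solution $A\ne Z$ occurs in $\operatorname{neighbors}(B)$ for some $B$ with $\delta(B)<\delta(A)$.

The function $\delta$ plays the role of proximity, with smaller values meaning closer to the root. It does not appear in the algorithm.

> **Algorithm 1: Traversal of the solution graph**
>
> 1. Insert $Z$ into a dictionary, a work queue and an output buffer.
> 2. While the work queue is not empty, extract a solution $B$. For each $A$ in $\operatorname{neighbors}(B)$ that is not in the dictionary, insert $A$ into all three structures.
> 3. After every $\Delta$ elementary steps of lines 1–2, output one solution from the buffer. When line 2 ends, output the rest.

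**Theorem 4.** *Suppose that a problem is $(p,q,d)$-searchable, and that storing, looking up or printing a solution takes $O(q)$ time. Then, for a suitable $\Delta=O(p+qd)$, Algorithm 1 lists all solutions without duplication and with $O(p+qd)$ delay.*

*Proof.* Every solution is found, by condition 4 and induction on $\delta$. The dictionary prevents duplication.

Consider a moment at which $F\ge1$ solutions have been found. At most $F$ lists have been started. Every entry processed so far is one of these $F$ solutions, so there are at most $dF$ such entries by condition 3. By conditions 1 and 2, the time spent is at most $\Delta F$ for a suitable $\Delta=O(p+qd)$, which we also take large enough to compute $Z$. Hence at least $j$ solutions have been found after $j\Delta$ steps, and the buffer is never empty when an output is due. ∎

## 4 Canonical steps

Fix one of the instances $J=I_k$ and a solution $A\in\mathcal S(J)$. Ranks and candidates refer to $J$.

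For an agent $z$, let $\operatorname{next}(z)=\operatorname{next}_A(z)$ be its $\prec_z$-first candidate in $A$. If there is none, set $\operatorname{next}(z)=\bot$, where $\bot$ comes after all agents in every order. Since $A$ has no blocking pair,
$$\operatorname{next}(z)\ne\bot\quad\Longrightarrow\quad r_z(\operatorname{next}(z))\ge r_z(A(z)).\tag{1}$$

The **chain** of $z$ is the sequence $x_0=z$, $x_{t+1}=A(\operatorname{next}(x_t))$. It stops at the first $x_t$ with $\operatorname{next}(x_t)=\bot$, and otherwise it is infinite and eventually periodic. All its agents are on the side of $z$. We write $\bar x_t=\operatorname{next}(x_t)$, so that $A(\bar x_t)=x_{t+1}$.

Two agents $x,y$ of opposite sides are in **conflict** if
$$y\preceq_x\operatorname{next}(x)\qquad\text{and}\qquad x\preceq_y\operatorname{next}(y).$$
We will use the following fact:
$$\operatorname{next}(x)=y\quad\Longrightarrow\quad x\text{ and }y\text{ are in conflict}.\tag{2}$$
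Indeed, $r_y(x)<r_y(A(y))$, so $x\prec_y\operatorname{next}(y)$ by (1).

### 4.1 Rotations and joins

We define two kinds of *step*. Each turns $A$ into a matching $B$ and has a set of *walkers*.

**Rotation.** Let $x_0,\dots,x_{\ell-1}$ be the distinct agents on the cycle of an infinite chain, in order. These are the walkers. Match each $x_t$ with $\bar x_t$, and keep all other pairs of $A$. Since $\operatorname{next}(x_0)\ne A(x_0)$, we have $\ell\ge2$.

**Join.** Let $\{x_0,y_0\}$ be a pair of $A$ that is not in conflict, and let $(x_t)$ and $(y_t)$ be the chains of its two agents. Suppose that some $x_i$ and $y_j$ are in conflict, and choose them with $i+j$ minimum. The walkers are $x_0,\dots,x_i$ and $y_0,\dots,y_j$. Match $x_t$ with $\bar x_t$ for $t<i$, match $y_t$ with $\bar y_t$ for $t<j$, and match $x_i$ with $y_j$. Keep all other pairs of $A$.

A join yields a matching. The agents $x_0,\dots,x_i$ are distinct, since otherwise $x_i$ would occur earlier in its chain, against the minimality of $i+j$. Hence $\bar x_0,\dots,\bar x_{i-1}$ are distinct too, and the same holds for the other chain. By (2) and minimality, no $\bar x_t$ with $t<i$ is a walker, and neither is any $\bar y_t$ with $t<j$. So the join rematches exactly the agents of the pairs $\{x_0,y_0\}$, $\{\bar x_t,x_{t+1}\}$ for $t<i$, and $\{\bar y_t,y_{t+1}\}$ for $t<j$, all of which belong to $A$.

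In both kinds of step, every walker $z$ has $B(z)\preceq_z\operatorname{next}_A(z)$. Every other agent keeps its partner or strictly improves.

**Example.** Consider the following lists, where parentheses denote a tie and $z_1=w_1$.

| woman | list | man | list |
|---|---|---|---|
| $w_1$ | $(m_1\ m_2)\ m_3$ | $m_1$ | $w_1\ w_2\ w_3$ |
| $w_2$ | $m_1\ m_3\ m_2$ | $m_2$ | $w_1\ w_3\ w_2$ |
| $w_3$ | $m_2\ m_3\ m_1$ | $m_3$ | $w_3\ w_2\ w_1$ |

The matching $A=\{w_1m_2,\,w_2m_1,\,w_3m_3\}$ is a solution of $I_1$ but not of $I_0$. The chains of $w_1$ and $m_2$ are $w_1,w_2$ and $m_2,m_3$. The only conflict between them is that of $w_2$ and $m_3$. The join gives $\{w_1m_1,\,w_3m_2,\,w_2m_3\}$, which is the root.

**Lemma 5.** *Let a step turn $A$ into $B$. Then:*

* *(a) no walker $z$ has a candidate $t\prec_z B(z)$, either in $A$ or in $B$;*
* *(b) no agent $z$ has a candidate $t$ in $B$ with $r_z(t)<r_z(A(z))$;*
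* *(c) $B\in\mathcal S(J)$.*

*Proof.* (a) For $A$, this follows from $B(z)\preceq_z\operatorname{next}_A(z)$. Now let $t\prec_z B(z)$ be a candidate of $z$ in $B$. If $t$ is not a walker, its $B$-rank is at most its $A$-rank, so it is also a candidate in $A$, which we have just excluded. If $t$ is a walker, the step is a join. Since $z\prec_t B(t)\preceq_t\operatorname{next}_A(t)$, the walkers $z$ and $t$ are in conflict. By minimality they are $x_i$ and $y_j$, which contradicts $t\ne B(z)$.

(b) Suppose that such a $t$ exists. Then $z$ is a candidate of $t$ in $A$. If $t$ is not a walker, the pair blocks $A$. If $t$ is a walker, then $z\prec_t B(t)$ contradicts (a).

(c) By (a), a pair that blocks $B$ contains no walker. It would therefore block $A$ as well. ∎

### 4.2 Proximity

For $A\in\mathcal S(I)$, let $k$ be the least index with $A\in\mathcal S(I_k)$. Ranks and chains in the next definition refer to $I_k$.

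**Definition 6.** If $k=0$, let $\delta(A)=(0,0,0,\rho)$, where $\rho$ is the sum of the $A$-ranks of the women. If $k\ge1$, put $z=z_k$ and let $\delta(A)=(k,\pi,\varepsilon,\rho)$, where:

* $\pi$ is the position of $A(z)$ in $\prec_z$;
* $\varepsilon=1$ if the chain of $A(z)$ is infinite, and $\varepsilon=0$ otherwise;
* $\rho$ is the sum of the $A$-ranks over the side of $z$ if $\varepsilon=1$, and over the opposite side if $\varepsilon=0$.

These tuples are compared lexicographically.

**Lemma 7.** *If $A\ne Z$, some step in $I_k$ turns $A$ into a solution $B$ with $\delta(B)<\delta(A)$.*

*Proof.* Suppose first that $k=0$. Let $y$ be a man with $A(y)\ne Z(y)$. By the optimality of $Z$, the woman $Z(y)$ is a candidate of $y$ in $A$. So $u=\operatorname{next}(y)$ exists, and $u\preceq_y Z(y)$.

If $A(u)=Z(u)$, then $u$ strictly prefers $y$ to $Z(u)$. Hence $u\ne Z(y)$, and $u$ and $y$ block $Z$, which is impossible. So the man $A(u)$ also has different partners in $A$ and $Z$. By induction the chain of $y$ is infinite, and the rotation on its cycle decreases $\rho$.

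Suppose now that $k\ge1$, and put $z=z_k$. Some pair blocks $A$ in $I_{k-1}$ but not in $I_k$, and it must contain $z$. Its other agent is a candidate of $z$ in $I_k$ and precedes $A(z)$ in $\prec_z$. Therefore
$$\operatorname{next}(z)\prec_z A(z).\tag{3}$$

Let $(x_t)$ and $(y_t)$ be the chains of $x_0=z$ and $y_0=A(z)$. By (3), these two agents are not in conflict. Every step gives a solution $B$ of $I_k$, by Lemma 5. If $B\in\mathcal S(I_{k-1})$ we are done, so we only have to compare the last three coordinates of $\delta$.

*Case 1: some $x_i$ and $y_j$ are in conflict.* Apply the join. Then $B(z)\preceq_z\operatorname{next}(z)$, so $\pi$ decreases by (3).

*Case 2: there is no such conflict, and $(y_t)$ is infinite.* Apply the rotation on the cycle of $(y_t)$. Every agent on the side of $z$ whose partner changes strictly improves. If $z$ is one of them, $\pi$ decreases. Otherwise $\pi$ is unchanged, and either $\varepsilon$ drops to $0$, or it stays $1$ and $\rho$ decreases.

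*Case 3: there is no such conflict, and $(y_t)$ is finite.* The chain $(x_t)$ is infinite, since otherwise the last agents of the two chains would be in conflict. Apply the rotation on its cycle. If $z$ is a walker, $\pi$ decreases by (3). Otherwise $B(z)=A(z)$, and we claim that $y_0$ has the same chain in $B$ as in $A$.

Consider any $y_b$. On the side of $z$, only walkers change partner. By (2), $\operatorname{next}_A(y_b)$ is not a walker. So, if it exists, it keeps its partner and remains a candidate of $y_b$. A candidate of $y_b$ in $B$ that precedes $\operatorname{next}_A(y_b)$ would have to be a walker $x_a$. It would satisfy $y_b\prec_{x_a}B(x_a)=\operatorname{next}_A(x_a)$, so $x_a$ and $y_b$ would be in conflict. This proves the claim.

Thus $\varepsilon$ stays $0$. On the side opposite to $z$, every agent whose partner changes strictly improves, so $\rho$ decreases. ∎

## 5 Neighbors by canonical reconstruction

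The traversal has to go from $B$ to $A$, and exponentially many solutions $A$ may step to the same $B$. We now define a family of *moves* that contains the reversal of every step. It is also restricted enough that $B$ can be recovered from $A$ with a constant number of guesses.

Fix $J=I_k$ and $B\in\mathcal S(J)$.

### 5.1 Letters and moves

A letter describes a pair of $B$ that is about to be separated. One of its agents may get worse, down to a specified rank, and the other may not get worse.

**Definition 8 (letters).** A *letter* is a pair $(z,h)$, where $z$ is an agent and $h$ is an integer with $r_z(B(z))\le h\le n$. We call $z$ its *faller* and $u=B(z)$ its *riser*, and we require:

* **(L1)** $z$ has no candidate $t$ in $B$ with $r_z(t)<h$;
* **(L2)** $u$ has no candidate $t$ in $B$ with $t\prec_u z$.

The *caps* of the two agents in this letter are $c(z)=h$ and $c(u)=r_u(z)$. The faller *wants* $t$ if $r_z(t)<h$, and the riser *wants* $t$ if $t\prec_u z$. We speak of a *W-letter* if the faller is a woman, and of an *M-letter* otherwise.

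The cap of an agent is at least its $B$-rank, and an agent ranks everyone it wants at most at its cap. There are at most $2n$ letters on each pair of $B$, and at most $2n^2$ in total.

**Definition 9 (arcs).** Let $m$ be the man of a letter $\lambda$, and let $w$ be the woman of a letter $\lambda'$. The digraph $D$ has the arc $\lambda\to\lambda'$ if:

* **(A1)** it is not the case that $\lambda$ is an M-letter and $\lambda'$ is a W-letter;
* **(A2)** $r_m(w)\le c(m)$ and $r_w(m)\le c(w)$;
* **(A3)** if $m$ or $w$ is the faller of its letter, then its inequality in (A2) is an equality, and its cap is strictly greater than its $B$-rank.

By (A1), all W-letters of a walk in $D$ precede all its M-letters. In a walk $\lambda_1,\dots,\lambda_\ell$, we write $w_t$ and $m_t$ for the woman and the man of $\lambda_t$. For $s<t$, we call $(\lambda_s,\lambda_t)$:

* a **repetition** if $w_s=w_t$;
* a **link** if it is not a repetition, $r_{w_s}(m_t)\le c(w_s)$ and $r_{m_t}(w_s)\le c(m_t)$;
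* a **chord** if it is not a repetition, and $w_s$ and $m_t$ want each other.

These notions depend only on the ordered pair of letters. Every chord is a link.

**Definition 10 (moves).** A *move over $B$* is a walk $\lambda_1,\dots,\lambda_\ell$ in $D$, with $\ell\ge2$, such that $(\lambda_1,\lambda_\ell)$ is a link and no other pair $(\lambda_s,\lambda_t)$ with $s<t$ is a repetition or a chord. Its *outcome* is obtained from $B$ by matching $m_t$ with $w_{t+1}$ for $t<\ell$, and $m_\ell$ with $w_1$.

The letters of a move lie on distinct pairs of $B$, so $\ell\le n$ and the outcome is a matching. All these definitions are preserved if we exchange men with women and reverse the walks.

**Example.** Over the root of the previous example, $(w_3,2),(m_1,2),(m_3,2)$ is a move. Its arcs create the pairs $m_2w_1$ and $m_1w_2$, and its link creates $m_3w_3$. The outcome is $A$.

Given a move with outcome $A$, we define the cap of each agent outside the move to be its $B$-rank. By (A2) and the link condition,
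$$r_z(A(z))\le c(z)\quad\text{for every agent }z.\tag{4}$$

**Lemma 11.** *The outcome $A$ of a move is a solution of $J$.*

*Proof.* Suppose that $w$ and $m$ block $A$. By (4), $r_w(m)<c(w)$ and $r_m(w)<c(m)$.

If $m$ is not a faller, his cap is his $B$-rank, so he is a candidate of $w$ in $B$. This contradicts (L1) if $w$ is a faller, and the stability of $B$ otherwise. So $m$ is a faller, and by symmetry so is $w$.

Hence $w=w_s$ and $m=m_t$ with $s<t$, and $(\lambda_s,\lambda_t)$ is a chord. This forces $(s,t)=(1,\ell)$. But $w_1$ and $m_\ell$ are partners in $A$, a contradiction. ∎

### 5.2 Every step can be reversed

**Lemma 12.** *If a step in $J$ turns $A$ into $B$, then $A$ is the outcome of a move over $B$.*

*Proof.* We specify the sequence of fallers. Each of them gets as its cap the larger of its $A$-rank and its $B$-rank.

For a rotation, we may assume by symmetry that the walkers are women. We take the fallers
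$$\bar x_0,\dots,\bar x_{\ell-1}.$$

For a join, $x_i$ and $y_j$ do not block $A$. The definition of a join is symmetric in its two chains, so we may assume that $r_{x_i}(y_j)\ge r_{x_i}(A(x_i))$. We may also assume that the $x_t$ are women. We take the fallers
$$\bar y_{j-1},\dots,\bar y_0,\quad \bar x_0,\dots,\bar x_{i-1},\quad y_j.$$
There are $i+j+1\ge2$ of them, and the women come first.

In both cases the fallers lie in distinct pairs of $B$, and every riser is a walker. The $A$-rank of a riser is at most its $B$-rank, by (1) and by our assumption on $x_i$. So the cap of every agent involved is the larger of its two ranks. Condition (L1) follows from Lemma 5(b) and (c), and (L2) follows from Lemma 5(a).

The man of each letter is matched in $A$ with the woman of the next letter. The man of the last letter is matched in $A$ with the woman of the first. This gives (A2) and the link condition, and shows that the outcome is $A$. The fallers to which (A3) applies are barred agents. Their $A$-rank is strictly greater than their $B$-rank, so (A3) holds.

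It remains to exclude chords. For $s<t$, at least one of $w_s$ and $m_t$ is a faller, because W-letters come first. Call it $v$, call the other agent $z$, and suppose that they want each other. Then $v$ is a candidate of $z$ in $A$ or in $B$.

If $z$ is a riser, this contradicts Lemma 5(a). If $z$ is a faller, then $z$ is likewise a candidate of $v$ in $A$ or in $B$. When the same matching serves for both agents, the pair blocks that matching. When the two matchings differ, the pair contradicts Lemma 5(b). ∎

### 5.3 Bounding the in-degree

**Lemma 13.** *For every matching $A$, at most $2n^6$ pairs formed by a solution $B\in\mathcal S(J)$ and a move over $B$ have outcome $A$.*

*Proof.* Suppose that the move has length $\ell$, and that its W-letters are the first $a$ letters. We guess:

* the numbers $a$ and $\ell$;
* the man $m_\ell$, and the woman $w_{a+1}$ if $a<\ell$;
* the caps of the fallers of $\lambda_1$ and $\lambda_\ell$.

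There are at most $(n+1)n^5\le2n^6$ guesses. We show that a guess determines $B$ and the move.

We claim that, for $a<t<\ell$, the man $m_t$ is the $\prec_{w_t}$-first candidate of $w_t$ in $A$ outside the set
$$X_t=\{m_{a+1},\dots,m_{t-1}\}\cup\{m_\ell\}.$$
By (A3), $m_t$ is a candidate of $w_t$ in $A$, and he is not in $X_t$. Let $m\prec_{w_t}m_t$ be another candidate of $w_t$ in $A$. By (4), $r_m(w_t)<c(m)$.

If $m$ were not a faller, he would be a candidate of $w_t$ in $B$, contradicting (L2). So $m=m_{t'}$ for some $t'>a$ with $t'\ne t$. If $t'<t$, then $m\in X_t$. If $t'>t$, then $(\lambda_t,\lambda_{t'})$ is a chord, so $t'=\ell$ and again $m\in X_t$. This proves the claim.

Starting from $w_{a+1}$, we alternate the claim with the identity $w_{t+1}=A(m_t)$. Together with the guessed $m_\ell$, this recovers the pairs of all M-letters.

The W-letters are recovered symmetrically, in decreasing order of index. We know $w_1=A(m_\ell)$. We also know $m_a$, which is $A(w_{a+1})$ if $a<\ell$, and $m_\ell$ otherwise. For $1<t\le a$, the woman $w_t$ is the $\prec_{m_t}$-first candidate of $m_t$ in $A$ outside $\{w_{t+1},\dots,w_a\}\cup\{w_1\}$, and $m_{t-1}=A(w_t)$.

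The remaining pairs of $B$ are those of $A$. By (A3), the caps that were not guessed are the $A$-ranks of their fallers. ∎

## 6 Listing the moves

Moves are walks that avoid forbidden pairs, and finding even one such walk in an arbitrary digraph is NP-hard [7]. In our case, however, a minimal subwalk whose ends form a chord is itself a move. If we list the moves by increasing length, we already know all minimal violations that a longer move has to avoid.

### 6.1 Walks that avoid their own obstacles

Let $D$ be a digraph on $\sigma$ letters, and let $\mathrm{Bad}\subseteq\mathrm{Stop}$ be two sets of ordered pairs of letters. All three are given as tables. A walk $\lambda_1,\dots,\lambda_\ell$ is *proper* if $(\lambda_s,\lambda_t)\notin\mathrm{Bad}$ for all $s<t$ with $(s,t)\ne(1,\ell)$.

**Lemma 14.** *The proper walks with $2\le\ell\le L$ and $(\lambda_1,\lambda_\ell)\in\mathrm{Stop}$ can be listed, once each and by increasing length, so that whenever $K$ of them have been listed the time spent is*
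$$O\big((\sigma^2L^2+\sigma L^3)(\sigma+LK)\big).$$

*Proof.* Suppose that all lengths below $\ell$ have been handled. An *obstacle* is a listed walk whose first and last letters form a pair in $\mathrm{Bad}$.

A walk of length $\ell$ is proper if and only if it contains no obstacle as a contiguous subwalk. One direction is immediate. For the other, choose a bad pair of positions $(s,t)\ne(1,\ell)$ with $t-s$ minimum. The subwalk from $s$ to $t$ is proper and shorter than $\ell$. Since $\mathrm{Bad}\subseteq\mathrm{Stop}$, it has been listed, so it is an obstacle.

We now build the automaton of [2] for the obstacles. Let $T$ consist of all single letters and all nonempty prefixes of obstacles, so that $|T|\le\sigma+LK$. The *state* of a nonempty word $\omega$ is its longest suffix in $T$.

Suppose that a suffix of $\omega\lambda$ of length at least two lies in $T$. Deleting its last letter gives a suffix of $\omega$ in $T$, which is therefore a suffix of the state of $\omega$. Consequently, the state of $\omega$ and the letter $\lambda$ determine both the state of $\omega\lambda$ and whether $\omega\lambda$ ends with an obstacle. With a trie for $T$, we tabulate these transitions in $O(|T|\sigma L^2)$ time.

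For each choice of $\lambda_1$, form a layered acyclic graph on the nodes $(i,\tau)$, where $1\le i\le\ell$ and $\tau\in T$. The node $(i,\tau)$ has an arc to the next layer for each letter that can follow the last letter of $\tau$ in $D$ without completing an obstacle. A node $(\ell,\tau)$ is accepting if $\lambda_1$ and the last letter of $\tau$ form a pair in $\mathrm{Stop}$.

The required walks that start with $\lambda_1$ correspond bijectively to the paths from $(1,\lambda_1)$ to accepting nodes. After deleting the nodes that cannot reach an accepting node, backtracking lists these paths in $O(L)$ time each. Building and pruning the graphs for all choices of $\lambda_1$ takes $O(\sigma^2L|T|)$ time. Summing over at most $L$ lengths gives the bound. ∎

**Lemma 15.** *The moves over $B$ in $J$ can be listed so that, whenever $K'$ of them have been listed, the time spent is $O(n^{10}+n^8K')$.*

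*Proof.* Let $\mathrm{Bad}$ consist of the chords and the repetitions, and let $\mathrm{Stop}$ consist of the links and the repetitions. These tables and $D$ can be built in $O(n^4)$ time. Apply Lemma 14 with $L=n$ and $\sigma\le2n^2$. The time spent is $O(n^8+n^7K)$ when $K$ walks have been listed.

The listed walks are exactly the moves and the proper walks whose ends form a repetition. We must bound the number of the latter. At most $4n^3$ of them have length two. Let $\lambda_1,\dots,\lambda_\ell$ be one with $\ell\ge3$, so that $w_1=w_\ell$ and $m_1=m_\ell$. We show that deleting one of its ends leaves a move.

If $\lambda_\ell$ is an M-letter, then $w_\ell$ is its riser. By (A2) for the last arc, $m_{\ell-1}$ ranks $w_\ell$ at most at his cap, and $w_\ell$ ranks $m_{\ell-1}$ at most at her $B$-rank. Her cap in $\lambda_1$ is at least her $B$-rank. Hence $(\lambda_1,\lambda_{\ell-1})$ is a link, and $\lambda_1,\dots,\lambda_{\ell-1}$ is a move.

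If $\lambda_\ell$ is a W-letter, then so is $\lambda_1$, and $m_1$ is its riser. The symmetric argument, applied to the first arc, shows that $\lambda_2,\dots,\lambda_\ell$ is a move.

In both cases this move is shorter, so it has already been listed. A given move extends to at most $4n$ such walks: there are two ends, and the pair of the added letter is determined. Therefore $K\le4n^3+(1+4n)K'$, which gives the bound. ∎

### 6.2 Complexity

*Proof of Theorem 1.* For $B\in\mathcal S(I)$, let $\operatorname{neighbors}(B)$ consist of the outcomes of all moves over $B$, in all instances $I_k$ with $B\in\mathcal S(I_k)$. By Lemma 11, every entry is a solution of $I$. We check the conditions of Definition 3.

1. The root $Z$ is computed in $O(n^2)$ time.
2. There are $2n+1$ instances, so Lemma 15 gives $p=n^{11}$ and $q=n^8$.
3. Lemma 13 gives $d=(2n+1)\cdot2n^6=O(n^7)$.
4. By Lemma 7, every $A\ne Z$ steps in some $I_k$ to a solution $B\in\mathcal S(I_k)$ with $\delta(B)<\delta(A)$. By Lemma 12, $A$ occurs in $\operatorname{neighbors}(B)$.

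A trie implements the dictionary in $O(n^2)$ time per operation. Theorem 4 now gives delay $O(p+qd)=O(n^{15})$. The total time, and hence the space, is $\mathcal N\cdot n^{O(1)}$. ∎

## 7 Conclusions

Weakly stable matchings can be listed with polynomial delay, although it is NP-complete to decide whether a given pair belongs to one of them. The algorithm never asks such a question. It follows a sparse solution graph, in which a canonical order limits the number of edges entering each solution, and the forbidden pairs imposed by that order are handled at a cost charged to neighbors already found.

Several questions remain open. Both the dictionary and the automata can be exponentially large, and we do not know whether polynomial space suffices. The exponent of the delay is far from practical. Finally, the result concerns one-to-one matchings. Replacing a hospital of capacity greater than one by copies can multiply the number of solutions exponentially, so the hospitals/residents problem with ties needs a further argument.

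## Appendix A: Completing the preference lists

Consider an instance with men $U$ and women $W$, and let $n=|U|+|W|$. Entries that are not mutually acceptable play no role, so we delete them. Add $|U|$ dummy women and $|W|$ dummy men, and fix an order on each of the four groups. Each side now has $n$ agents.

* A real agent lists its acceptable partners as before. It then lists the dummies of the other side, and last the unacceptable real agents, both strictly and in the fixed order.
* A dummy lists the real agents of the other side and then the dummies of that side, both strictly and in the fixed order.

**Lemma 16.** *Keeping only the pairs of real agents is a bijection from the weakly stable perfect matchings of the new instance to the weakly stable matchings of the original one.*

*Proof.* Let $A$ be a weakly stable perfect matching of the new instance, and let $M$ be its restriction. Suppose that a real man has an unacceptable real partner. Then at most $|U|-1$ dummy women have real partners, so one of them has a dummy partner, and she blocks $A$ with this man. Hence $M$ consists of acceptable pairs. A pair that blocks $M$ would also block $A$, so $M$ is weakly stable.

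The matching $M$ determines $A$. Indeed, the $i$-th man who is single in $M$ is matched in $A$ with the $i$-th dummy woman: at the least $i$ for which this fails, the two would block $A$. The same argument applies to the single women, and then shows that the remaining dummies are matched with each other in order.

Conversely, extend any weakly stable $M$ by these rules. No acceptable pair blocks the extension, because it would block $M$. No unacceptable pair of real agents blocks it, because every real agent has an acceptable or a dummy partner. An agent matched in $M$ prefers its partner to every dummy, and a dummy with a real partner prefers that partner to every dummy. The remaining pairs consist of a single real agent and a dummy, or of two leftover dummies. They do not block, because these agents are matched in order. ∎
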